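# A short proof of the Fioravanti–Karrer theorem on Morse boundaries of graphs of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fioravanti and Karrer proved that if a group splits over undistorted subgroups with empty relative Morse boundary, then every non-singleton component of its Morse boundary comes from a vertex group. We give a short proof that uses only the definition of a Morse ray. We also replace the divergence argument in their embedding theorem by a count of edges. This removes their relative wideness hypothesis, as they suspected should be possible.

## 1. Introduction

Let a finitely generated group $G$ split as a graph of groups. Thus $G$ acts without inversions on a simplicial tree $T$. We write $G_x$ for the stabiliser of a vertex or edge $x$. Throughout, "undistorted" includes "finitely generated".

Let $\partial_MG$ be the Morse boundary, with the direct limit topology [CS, C]. For an undistorted subgroup $H$, the *relative Morse boundary* $(\partial_MH,G)$ is the subspace of $\partial_MH$ represented by rays that remain Morse in $G$. We write $\Lambda H$ for the image of the natural injection $\iota\colon(\partial_MH,G)\to\partial_MG$.

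The main theorem of Fioravanti and Karrer is the following.

**Theorem 1** ([FK, Theorem A]). *Suppose that every edge group $G_e$ is undistorted in $G$ and that $(\partial_MG_e,G)=\emptyset$. Then the vertex groups are undistorted, and every connected component of $\partial_MG$ with more than one point lies in $\Lambda G_v$ for some vertex $v$. Moreover, $\Lambda G_v\cap\Lambda G_w=\emptyset$ for distinct vertices $v,w$.*

We also prove a stronger form of their second main result.

**Theorem 2.** *Let $V=G_v$. Suppose that the stabiliser $E$ of each edge at $v$ is undistorted in $G$ and satisfies $(\partial_ME,V)=\emptyset$. Then $V$ is undistorted, $(\partial_MV,G)=\partial_MV$, and $\iota\colon\partial_MV\to\partial_MG$ is a topological embedding.*

### Previous work

Theorem 1 extends results of Charney–Cordes–Sisto on acylindrical splittings [CCS] and of Karrer on CAT(0) amalgams [K]. The only earlier proof of the full statement that I know is the one in [FK]. Karrer–Miraftab–Zbinden [KMZ] build on its machinery, and Cordes–Karrer–Ruane [CKR] give variants and extend the theorem to hierarchies.

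The proof in [FK] constructs an equivariant family of connected separating subgraphs and assigns an ultrafilter of halfspaces to each boundary point. It then joins two points of a component by a Morse line, using Cordes's visibility theorem. From this line it deduces a descending chain condition for the ultrafilter. Finally, it shows that a vertex group acts cocompactly on an intersection of thickened halfspaces.

The conclusion of Theorem 2 is proved in [FK, Theorem C] under the stronger hypothesis that each $E$ is *relatively wide* in $V$. That proof uses effective forms of the equivalences between the Morse property, superlinear divergence and sublinear contraction [ACGH]. The introduction of [FK] suggests that $(\partial_ME,V)=\emptyset$ should suffice.

### What is new

- **A simpler proof of Theorem 1 (Sections 2 and 3).** A component of $\partial_MG$ determines a geodesic of $T$. If this geodesic ends at $v$, the rays of the component keep returning near $G_v$. If it is infinite, they are all asymptotic to one limit of shortest paths. The Morse property enters through one elementary limit lemma. The separating subgraphs, visibility theorem, Morse lines, ultrafilters and final cocompactness argument are all avoided, and no result about Morse geodesics is quoted.
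- **Theorem 2 (Section 4).** The hypothesis is weaker than in [FK], and the proof uses neither divergence nor contraction.

Several ideas are borrowed. The observation that each edge of $T$ splits $\partial_MG$ into two clopen sets is from [FK]. So are the sets that we call walls, Lemma 4.3(a), and the path surgery in Lemma 3.1, which goes back to Bowditch [B]. Lemma 2.2 is a standard trick, used for instance in [C]. The conclusion of Step 3 in Section 3 is stated without proof in a remark of [FK]. Lemma 4.1 is a counting version of the middle recurrence criterion [DMS, ADT]. All of these are proved below.

## 2. Morse rays

### Conventions

Fix a finite symmetric generating set $S$ of $G$, with word metric $d$, and put $|g|=d(1,g)$. A *path* is an edge path in the Cayley graph, and $\ell(p)$ is its length. A *ray* is a geodesic ray starting at $1$. We write $A\sim B$ if $A$ and $B$ are at finite Hausdorff distance.

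For $C\ge1$, a *$C$-quasi-geodesic* is a finite or infinite sequence $x_0,x_1,\dots$ in $G$ such that
$$d(x_i,x_{i+1})\le C,\qquad |i-j|\le C\,d(x_i,x_j)+C .$$
A set is *$N$-Morse* if, for every $C$, each finite $C$-quasi-geodesic with endpoints on the set stays within $N(C)$ of it. Using sequences instead of maps from real intervals only changes the gauges $N$, and does so uniformly.

We write $q_n\to q$ if $q_n$ agrees with $q$ on longer and longer initial segments. Since balls are finite, any sequence of geodesics from $1$ with lengths tending to infinity has a subsequence converging to a ray.

Let $R_N(G)$ be the metrisable space of $N$-Morse rays, with this notion of convergence. Then $\partial_MG$ is the set of Morse rays modulo $\sim$. The direct limit topology is the finest topology that makes every map $R_N(G)\to\partial_MG$ continuous.

Two facts follow directly from the definition.

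- **(M1)** A set within Hausdorff distance $D$ of an $N$-Morse set is Morse, with gauge depending only on $N$ and $D$. To see this, add one point at each end of a test quasi-geodesic.
- **(M2)** If $H$ is undistorted, its quasi-geodesics are uniformly quasi-geodesics of $G$. So a subset of $H$ that is $N$-Morse in $G$ is Morse in $H$, with gauge depending only on $N$ and $H$.

In particular,
$$\Lambda H=\{[\alpha]\in\partial_MG:\ \alpha\sim\eta\text{ for some ray }\eta\text{ of }H\}.$$

### Limits

**Lemma 2.1.** *Let $\alpha_n\to\alpha$ and $q_n\to q$ be convergent sequences of $C$-quasi-geodesics starting at $1$, with $\alpha$ and $q$ infinite. Suppose that $\alpha_n$ is $N$-Morse and that $q_n$ ends on $\alpha_n$. Then the Hausdorff distance between $q$ and $\alpha$ is bounded in terms of $N$ and $C$.*

*Proof.* Each $q_n$ lies within $N(C)$ of $\alpha_n$. Inside any fixed ball, $\alpha_n$ coincides with $\alpha$ for large $n$. Hence each $q(i)$ lies within $N(C)$ of some $\alpha(t_i)$, and we can take $t_0=0$. The $t_i$ are unbounded, and consecutive ones differ by at most $C(2N(C)+C)+C$. So every point of $\alpha$ is also uniformly close to $q$. ∎

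**Lemma 2.2.** *Let $g\in G$, and let $q$ be a $C$-quasi-geodesic whose first point $z$ is a point of $q$ nearest to $g$. Then a geodesic $[g,z]$ followed by $q$ is a $3C$-quasi-geodesic.*

*Proof.* Let $x\in[g,z]$ and $y=q(j)$. Then $d(x,z)\le d(x,y)$, so $d(z,y)\le2d(x,y)$. The indices of $x$ and $y$ in the concatenation therefore differ by $d(x,z)+j\le(1+2C)\,d(x,y)+C$. ∎

**Corollary 2.3.** *Let $H$ be undistorted and let $\alpha_n\to\alpha$ in $R_N(G)$. If $d(\alpha_n(t_n),H)$ is bounded for some $t_n\to\infty$, then $[\alpha]\in\Lambda H$. In fact, $\alpha$ is within Hausdorff distance $D$ of a ray of $H$, where $D$ depends only on $N$ and $H$.*

*Proof.* Let $h_n\in H$ be nearest to $\alpha_n(t_n)$, and let $\eta_n$ be a geodesic of $H$ from $1$ to $h_n$. Since $|h_n|\to\infty$, a subsequence of $\eta_n$ converges to a ray of $H$. By Lemma 2.2, read backwards, $\eta_n$ followed by $[h_n,\alpha_n(t_n)]$ is a quasi-geodesic with constant depending only on $H$. Apply Lemma 2.1. ∎

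## 3. Connected components

### Walls

Fix a vertex $o\in T$ and any finite subtree $K$ containing $o$ and $So$. The *wall* of a vertex or edge $x$ of $T$ is
$$W_x=\{g\in G:\ x\text{ lies in }gK\}.$$
Note that $g\in W_{go}$. Walls have three properties.

- **(W1)** We have $W_{gx}=gW_x$, and each element of $G$ lies in $W_x$ for only finitely many $x$.
- **(W2)** The wall $W_x$ is a finite union of cosets $G_xg$, because $g^{-1}x$ takes finitely many values on it. So $W_x$ lies in a bounded neighbourhood of $G_x$.
- **(W3)** If $x$ lies on the segment $[y,z]$ between vertices $y,z$ of $T$, then every path from $W_y$ to $W_z$ meets $W_x$. Indeed, $gK$ meets $gsK$ for $s\in S$, so the union of the trees $gK$ along a path is connected.

The next lemma shows that $\Lambda G_v$ is defined. Its second paragraph is needed only for Theorem 2.

**Lemma 3.1.** *If the stabilisers of the edges at $v$ are undistorted, then so is $V=G_v$.*

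*More precisely, there are a word metric $d_V$, a constant $L\ge1$, and a finite family $\mathcal E$ consisting of the trivial group and stabilisers of edges at $v$, with the following property. Each path $p$ in $G$ with endpoints in $V$ can be replaced by a path $p'$ in $V$ with the same endpoints and with $\ell(p')\le L\,\ell(p)$. The path $p'$ is a concatenation of "pieces". Each piece starts within distance $L$ of $p$ and stays within $d_V$-distance $1$ of a coset $uE$, where $u\in V$ and $E\in\mathcal E$.*

*Proof.* Choose $K$ to contain $v$. Then $V\subseteq W_v=VF$ for a finite set $F$. Let $\mathcal E$ consist of the trivial group and the stabilisers of the edges of $FK$ at $v$.

If $e$ is an edge at $v$, then $W_e\subseteq VF$. So either $W_e$ is empty or $e$ is a $V$-translate of an edge of $FK$ at $v$. By (W1) and (W2), there is $r$ such that $W_v$ lies within $r$ of $V$, and each such $W_e$ lies within $r$ of a coset $uE$ with $u\in V$ and $E\in\mathcal E$.

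Let $w_0,\dots,w_m$ be the successive vertices of $p$ that lie in $W_v$, and let $\ell_j\geq1$ be the length of $p$ between $w_{j-1}$ and $w_j$. Suppose that $\ell_j>1$. The trees $gK$, for $g$ strictly between $w_{j-1}$ and $w_j$, have connected union and miss $v$. So they all lie beyond a single edge $e$ at $v$. The trees $w_{j-1}K$ and $w_jK$ meet this union and contain $v$, hence contain $e$. Thus $w_{j-1},w_j\in W_e$.

Let $u_j\in V$ be nearest to $w_j$. Then $u_{j-1}$ and $u_j$ lie within $2r+1$ of a common coset $uE$, where we take $E$ trivial if $\ell_j=1$.

Let $\Sigma$ consist of the elements of $V$ of length at most $2r+1$, together with finite generating sets of the groups in $\mathcal E$. Using the letters of $\Sigma$, the $j$-th piece takes at most one step from $u_{j-1}$ to a nearest point of $uE$. It then follows a translated geodesic of $E$ and takes at most one step to $u_j$. The finitely many groups in $\mathcal E$ are undistorted, so this piece has length at most $L\ell_j$ for a uniform $L\ge r+1$. Summing over $j$ gives $\ell(p')\le L\,\ell(p)$. In particular, $\Sigma$ generates $V$ and $d_V\le Ld$ on $V$. ∎

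### Proof of Theorem 1

Let $\mathcal C$ be a connected component of $\partial_MG$.

**Step 1. The component $\mathcal C$ determines a geodesic $c$ of $T$.**

Fix an edge $e$. Since $\Lambda G_e=\emptyset$, Corollary 2.3 and (W2) give:
$$\text{if }\alpha_n\to\alpha\text{ in }R_N(G)\text{ and }t_n\to\infty,\text{ then }d(\alpha_n(t_n),W_e)\to\infty.\tag{1}$$
In particular, $d(\alpha(t),W_e)\to\infty$ for every Morse ray $\alpha$. By (W3), the vertex $\alpha(t)o$ eventually stays on one side of $e$.

This side depends only on $[\alpha]$. Indeed, if $\beta\sim\alpha$, then for large $t$ a shortest path from $\alpha(t)$ to $\beta$ has bounded length, so it misses $W_e$.

The side is also locally constant on each $R_N(G)$. Otherwise there would be rays $\alpha_n\to\alpha$ ending on the opposite side from $\alpha$. They follow $\alpha$ for longer and longer, so by (W3) they meet $W_e$ at times $t_n\to\infty$. This contradicts (1).

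The side is therefore a continuous two-valued function on $\partial_MG$, hence constant on $\mathcal C$. This holds for every $e$. So, for $[\alpha]\in\mathcal C$, the segments $[o,\alpha(t)o]$ converge edge by edge to a limit $c$ that depends only on $\mathcal C$. As a limit of segments from $o$, it is either a segment $[o,v]$, possibly with $v=o$, or an infinite geodesic from $o$.

**Step 2. If $c=[o,v]$, then $\mathcal C\subseteq\Lambda G_v$.**

Let $[\alpha]\in\mathcal C$, and suppose that $\alpha$ eventually avoids $W_v$. By (W3), $\alpha(t)o$ eventually stays in one component of $T\setminus\{v\}$. The edge from $v$ into that component then lies in exactly one of $[o,v]$ and $[o,\alpha(t)o]$, for all large $t$. This contradicts convergence.

So $\alpha$ meets $W_v$ infinitely often. By (W2), Lemma 3.1 and Corollary 2.3, we get $[\alpha]\in\Lambda G_v$.

**Step 3. If $c$ is infinite, then $\mathcal C$ is a single point.**

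There is a constant $C$ such that, for every edge $e$, any two points of $W_e$ are joined by a $C$-quasi-geodesic inside $W_e$. By translation, it suffices to check this for the finitely many edges of $K$. For these, $W_e$ contains the undistorted group $G_e$ and lies in a bounded neighbourhood of it. So we can take a geodesic of $G_e$ and add the two given points at its ends.

Let $e_1,e_2,\dots$ be the edges of $c$, and let $z_n$ be a point of $W_{e_n}$ nearest to $1$. By (W1), $|z_n|\to\infty$. After passing to a subsequence, geodesics $[1,z_n]$ converge to a ray $\zeta$.

Now take any $[\alpha]\in\mathcal C$. By (W3), $\alpha$ meets every $W_{e_n}$. Prolong $[1,z_n]$ by a $C$-quasi-geodesic inside $W_{e_n}$ to a point of $\alpha$. By Lemma 2.2, the results are $3C$-quasi-geodesics, and they still converge to $\zeta$. Lemma 2.1 gives $\alpha\sim\zeta$. Since $\zeta$ does not depend on $\alpha$, the component is a single point.

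**Step 4. Disjointness.**

Let $v\ne w$, choose $K$ to contain both, and let $e$ be an edge of $[v,w]$. Suppose that $[\alpha]\in\Lambda G_v\cap\Lambda G_w$. Then $\alpha$ stays within some distance $r$ of both $G_v\subseteq W_v$ and $G_w\subseteq W_w$. By (W3), it stays within $r$ of $W_e$, contradicting (1). ∎

This completes the proof of the main theorem of [FK].

## 4. The embedding theorem

### A counting criterion

For an infinite quasi-geodesic $\eta$ and a function $D$, consider the following condition. For all $\lambda\ge1$, all $s\le t$, and all paths $p$ from $\eta(s)$ to $\eta(t)$,
$$\#\{k:\ s\le k<t,\ \ d(\eta(k),p)>D(\lambda)\}\ \le\ \ell(p)/\lambda .\tag{$*$}$$

**Lemma 4.1.** *In any finitely generated group:*

*(a) An $N$-Morse ray satisfies $(*)$ with $D=2N$.*

*(b) An infinite $C$-quasi-geodesic satisfying $(*)$ is Morse, with gauge depending only on $C$ and $D$.*

*Proof.* (a) Give the edges of $p$ weight $1/\lambda$, and all other edges of the Cayley graph weight $1$. Let $q$ be a path of least weight from $\eta(s)$ to $\eta(t)$. Its weight is at most $\ell(p)/\lambda$, so at most $\ell(p)/\lambda$ of its edges lie outside $p$.

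A subpath of $q$ from $x$ to $y$ has weight at most $d(x,y)$, hence length at most $\lambda\,d(x,y)$. So $q$ is a $\lambda$-quasi-geodesic and stays within $N(\lambda)$ of $\eta$.

For each $k$ with $s\le k<t$, some edge of $q$ joins a vertex $x_k$ with $|x_k|=k$ to a vertex of word length $k+1$. These edges are distinct, so $x_k\in p$ for all but at most $\ell(p)/\lambda$ values of $k$. Finally, $d(x_k,\eta(j))\le N(\lambda)$ for some $j$. This forces $|j-k|\le N(\lambda)$, so $d(x_k,\eta(k))\le2N(\lambda)$.

(b) Let $(x_i)$ be an $A$-quasi-geodesic with endpoints on $\eta$. We may assume $A\ge C$. Put $\lambda=2A^3$ and $R=D(\lambda)+A$, and write $O(1)$ for quantities bounded in terms of $A$ and $R$.

Any $x_i$ farther than $R$ from $\eta$ is an interior point of a stretch $x_a,\dots,x_b$ with two properties. All its interior points are farther than $R$ from $\eta$, and its endpoints are within $R$ of points $\eta(s)$ and $\eta(t)$. After reversing the stretch if necessary, $s\le t$. Join $\eta(s),x_a,\dots,x_b,\eta(t)$ by geodesics to form a path $p$. Then
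$$b-a\le A^2(t-s)+O(1),\qquad \ell(p)\le A^3(t-s)+O(1).$$

Between $x_a$ and $x_b$, the path $p$ stays farther than $R-A=D(\lambda)$ from $\eta$. So $d(\eta(k),p)\le D(\lambda)$ only if $\eta(k)$ is within $2R$ of $\eta(s)$ or $\eta(t)$. This happens for $O(1)$ values of $k$. Now $(*)$ gives
$$t-s\le \ell(p)/\lambda+O(1)\le (t-s)/2+O(1).$$
Hence $t-s$, $b-a$ and $d(x_i,\eta)$ are all $O(1)$. ∎

Below we use that each space $R_N$ is compact. Indeed, a limit of $N$-Morse rays is $N$-Morse, because it eventually coincides with them inside any fixed ball.

### Morse rays of $V$ stay Morse in $G$

**Proposition 4.2.** *Under the hypotheses of Theorem 2, every $\eta\in R_N(V)$ is Morse in $G$, with gauge depending only on $N$.*

*Proof.* Take $d_V$, $L$ and $\mathcal E$ from Lemma 3.1, and choose $C\geq L$ with $d\le Cd_V$ on $V$. Rays of $V$ are then $C$-quasi-geodesics of $G$. The stabilisers of edges at $v$ are undistorted in $V$, since they are undistorted in $G$.

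*Claim. For each $R$ there is $B\geq 1$ such that every $\eta\in R_N(V)$ has at most $B$ points within $d_V$-distance $R+1$ of any given coset $uE$, where $u\in V$ and $E\in\mathcal E$.*

Suppose not. Then there are $\eta_n\in R_N(V)$ with two points $\eta_n(s_n)$ and $\eta_n(s_n+t_n)$ within $R+1$ of one such coset, where $t_n\to\infty$. Consider the rays
$$\alpha_n(k)=\eta_n(s_n)^{-1}\eta_n(s_n+k).$$
Condition $(*)$ passes to tails and translates, so these rays are uniformly Morse in $V$ by Lemma 4.1. The correspondingly translated cosets all meet a fixed ball.

Along a subsequence, the $\alpha_n$ therefore converge and the translated cosets equal a fixed $uE$. This coset is at finite Hausdorff distance from $uEu^{-1}$. Corollary 2.3, applied in $V$, gives $(\partial_M(uEu^{-1}),V)\ne\emptyset$. But $uEu^{-1}$ is trivial or the stabiliser of an edge at $v$. This contradiction proves the claim.

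By Lemma 4.1(b), it suffices to verify $(*)$ for $\eta$ in $G$. Fix $\lambda\geq1$, put $R=2N(2L\lambda)$, and take $B$ from the claim. Let $p$ be a path in $G$ from $\eta(s)$ to $\eta(t)$, and let $p'$ be its replacement from Lemma 3.1. Call a piece of $p'$ *long* if its length exceeds $2BL\lambda$. We discard two kinds of indices $k\in[s,t)$.

- Discard $k$ if $d_V(\eta(k),p')>R$. By Lemma 4.1(a) in $V$, there are at most $\ell(p')/(2L\lambda)\le\ell(p)/(2\lambda)$ such indices.
- Discard $k$ if $\eta(k)$ is within $d_V$-distance $R$ of a long piece. There are at most $\ell(p)/(2B\lambda)$ long pieces, and by the claim each accounts for at most $B$ indices. This discards at most $\ell(p)/(2\lambda)$ more.

For each remaining $k$, the point $\eta(k)$ is within $d_V$-distance $R+2BL\lambda$ of the start of a piece. That starting point is within $L$ of $p$. So $(*)$ holds in $G$ with
$$D(\lambda)=C(R+2BL\lambda)+L,$$
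which is independent of $\eta$. ∎

### The topology

**Lemma 4.3.** *Let $H\le G$ be undistorted.*

*(a) The injection $\iota\colon(\partial_MH,G)\to\partial_MG$ is a closed map.*

*(b) If, for each $N$, the rays in $R_N(H)$ are uniformly Morse in $G$, then $\iota$ is continuous on $\partial_MH$.*

*Proof.* (a) Let $A\subseteq(\partial_MH,G)$ be closed, and let $\alpha_n\to\alpha$ in $R_N(G)$ with $[\alpha_n]\in\iota(A)$. By Corollary 2.3, applied to constant sequences, each $\alpha_n$ is within uniform Hausdorff distance of a ray $\eta_n$ of $H$. By (M1) and (M2), the $\eta_n$ lie in a single space $R_{N'}(H)$. Since $\iota$ is injective, $[\eta_n]\in A$.

A subsequence of $\eta_n$ converges to some $\eta\in R_{N'}(H)$, and the uniform distance bound gives $\eta\sim\alpha$. Hence $[\eta]\in A$ and $[\alpha]\in\iota(A)$.

(b) Let $\eta_n\to\eta$ in $R_N(H)$. For each $n$, let $\alpha_n$ be a subsequential limit, as $t\to\infty$, of geodesics $[1,\eta_n(t)]$ of $G$. By Lemma 2.1, $\alpha_n$ is within uniform Hausdorff distance of $\eta_n$. By (M1), the $\alpha_n$ lie in a single space $R_{N'}(G)$.

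Every subsequence of $\alpha_n$ has a further subsequence that converges in this space, and its limit $\alpha$ satisfies $\alpha\sim\eta$. Thus $\iota[\eta_n]\to\iota[\eta]$. So each map $R_N(H)\to\partial_MG$ is continuous, and hence so is $\iota$. ∎

**Proof of Theorem 2.** By Lemma 3.1, $V$ is undistorted. By Proposition 4.2, $(\partial_MV,G)=\partial_MV$. By Proposition 4.2 and Lemma 4.3, the injection $\iota$ is continuous and closed. ∎

## 5. Comparison with the other statements of [FK]

**Theorem 2 contains [FK, Theorem C].** An undistorted subgroup $E\le V$ is *relatively wide* if, in every asymptotic cone $V_\omega$, no two points of the limit $E_\omega$ are separated by a cut point. We check that this implies $(\partial_ME,V)=\emptyset$, as observed in [FK].

Suppose that a Morse ray $\eta$ of $V$ stays within bounded distance of $E$. Take any asymptotic cone based at $1$, with scales $r_n\to\infty$, which we may round to integers. Let $x,z,y\in E_\omega$ be represented by $\eta(0)$, $\eta(r_n)$ and $\eta(2r_n)$ respectively. We claim that $z$ separates $x$ from $y$.

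If it does not, then some path from $x$ to $y$ avoids $z$, because the cone is a geodesic space. So, for some $\varepsilon\in(0,1)$, there is a chain $x=x_0,\dots,x_m=y$ with steps shorter than $\varepsilon$ and with all points farther than $3\varepsilon$ from $z$.

Join representatives of these points by geodesics. For $\omega$-almost every $n$, this gives a path from $\eta(0)$ to $\eta(2r_n)$ of length at most $m\varepsilon r_n$ that stays farther than $2\varepsilon r_n$ from $\eta(r_n)$. At least $\varepsilon r_n$ points $\eta(k)$ with $k<2r_n$ are then farther than $\varepsilon r_n$ from this path. For large $n$, this contradicts $(*)$ with $\lambda=2m$. So $E$ is not relatively wide in $V$.

**Empty relative Morse boundary is a strictly weaker condition.** Osin and Ould Houcine [OO] construct a finitely presented group $\Gamma$ that has one asymptotic cone with cut points and another without. By the preceding argument, the second cone shows that $\partial_M\Gamma=\emptyset$. The first shows that $\Gamma$ is not relatively wide in itself.

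**The hypothesis of Theorem 2 is necessary in the setting of Theorem 1.** Suppose that $(\partial_MV,G)=\partial_MV$. By (M1), a ray of an incident edge group $E$ that is Morse in $V$ is also Morse in $G$. So $(\partial_ME,G)=\emptyset$ forces $(\partial_ME,V)=\emptyset$.

**Total disconnectedness.** By Lemma 4.3(a), the inverse map $\Lambda G_v\to(\partial_MG_v,G)$ is continuous. In the setting of Theorem 1, if every $(\partial_MG_v,G)$ is totally disconnected, then so is every $\Lambda G_v$, and hence so is $\partial_MG$. This recovers [FK, Corollary B].
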